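\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ha}{\hat a}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{Post-shock oscillations and discrete profiles of slowly moving shock waves}
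\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spectrally stable family of stationary discrete shocks, of arbitrary amplitude, continues to traveling profiles of small speed $\eta$, and we determine the oscillations that these profiles carry. The oscillations have amplitude $|\eta|$, wavelength $|\eta|^{-1}$ and extent $\eta^{-2}$. To leading order in $\ell^2$ they are periodic solutions of a viscous Burgers equation with explicit data. For $2\times2$ systems every small speed is allowed, rational or not. For larger systems, such as full gas dynamics, we assume nonresonant characteristic speeds and $\eta=P/N$ with $P$ fixed. The proof adapts the method of Texier and Zumbrun for inverting a period map without a spectral gap. The main new difficulty is that the oscillations remain of order one in the norm in which the equation is solved. We overcome it by showing that their feedback on the shock is nilpotent in the limit $\eta\to0$.
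\end{abstract}

\tableofcontents

\section{Introduction}

When a shock-capturing scheme computes a shock that takes many time steps to cross one cell, a long and slowly decaying wave train appears behind the shock. These \emph{post-shock oscillations} were reported in \cite{CW}. They have been studied numerically and by formal arguments in \cite{R,JL,AR,KC}. The usual explanation is that the computed shock changes shape as it crosses each cell, and sheds the resulting excess of the conserved quantities into the other characteristic families. To make this a theorem one must answer two questions.

The first is whether the scheme has a traveling wave, or \emph{discrete shock profile}, at small speed. For scalar equations see \cite{J,SY}. For general systems, the published existence theorems that we know concern weak shocks. Majda and Ralston \cite{MR} and Michelson \cite{Mi} treat rational speeds, with an amplitude threshold that depends on the denominator. Liu and Yu \cite{LY} treat Diophantine speeds. None of these results applies as the speed tends to zero at fixed amplitude.

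The second is what the profile looks like in this limit. Serre \cite{S1,S2} found an obstruction to its continuous dependence on the speed in $BV$, namely the function $Y$ of \eqref{Y} below. Baiti, Bressan and Jenssen \cite{BBJ1,BBJ2} exhibited the associated oscillations, and their length scales, for special triangular systems whose second equation is linear in its unknown. There the oscillations neither steepen nor act back on the shock.

We answer both questions for smooth dissipative schemes, assuming spectral stability of the stationary profiles. No smallness is required of the shock or of $Y$. Our starting point is an idea that Texier and Zumbrun \cite{TZ} used for Hopf bifurcation of viscous shocks: transport away from the shock makes the Neumann series of a period map converge conditionally, even though $1$ lies in its essential spectrum.

\subsection{Equations and assumptions}

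Consider $u_t+f(u)_x=0$, $u\in\R^d$, with the mesh ratio absorbed in $f$, and the scheme
\begin{equation}\label{scheme}
u_n^{t+1}=u_n^t-F(u^t_{n-p+1},\dots,u^t_{n+p})+F(u^t_{n-p},\dots,u^t_{n+p-1}).
\end{equation}
For functions on $\R$ write $\nabla w(x)=w(x)-w(x-1)$ and
\[
F[U](x)=F(U(x-p+1),\dots,U(x+p)).
\]
Let $\partial_sF$ be the derivative in the argument $U(x+s)$. A profile of speed $\eta$ is a continuous solution of
\begin{equation}\label{prof}
U(x-\eta)=U(x)-\nabla F[U](x),\qquad U(\pm\infty)=u_\pm .
\end{equation}
It gives the solutions $u^t_n=U(y+n-\eta t)$, $y\in\R$, of \eqref{scheme}. Linearizing \eqref{scheme} about $U$ and writing the perturbation as $\nabla w$, we obtain the integrated operator
\[
T^Uw=w-\sum_s\partial_sF[U]\,\nabla w(\cdot+s).
\]
We make the following assumptions.

\medskip
(H0) $F$ is $C^\infty$ on an open set, and $F(u,\dots,u)=f(u)$.

\medskip
(H1) $f(u^0_+)=f(u^0_-)$. The eigenvalues $a_j^\pm$ of $f'(u^0_\pm)$ are real, simple and nonzero. Exactly $d-1$ of these $2d$ modes are \emph{outgoing}, meaning $\pm a_j^\pm>0$. The others are called \emph{incoming}.

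\medskip
(H2) For $u$ near $u_\pm^0$ the matrices $\partial_sF(u,\dots,u)$ commute with $f'(u)$. Thus $T^u$ acts on the $j$th characteristic component as a scalar operator $T_jv=\sum_sc_{j,s}v(\cdot+s)$. For some $\theta>0$, its symbol $\Gamma_j(\kappa)=\sum_sc_{j,s}e^{is\kappa}$ satisfies $|\Gamma_j(\kappa)|\le1-\theta\kappa^2$ on $[-\pi,\pi]$.

\medskip
(H3) There is $V\in C^\infty(\R)$ with $F[V]\equiv f(u_-^0)$, such that $V-u^0_\pm$ and each of its derivatives are $O(e^{-\theta|x|})$ as $x\to\pm\infty$.

\medskip
By (H3), the restrictions of $V$ to the lattices $y+\Z$ form a one-parameter family of stationary discrete shocks.

For small $\eta$ set $u_-=u_-^0$, and let $u_+$ be the solution near $u_+^0$ of
\[
f(u_+)-f(u_-)=\eta(u_+-u_-).
\]
From now on the eigenvalues $a_j$, the dual bases of right and left eigenvectors $r_j,\ell_j$, and the numbers $c_{j,s}$ are evaluated at $u_\pm$. They depend smoothly on $\eta$. We usually suppress the side $\pm$; indices occurring in one term refer to the same side. We have $\sum c_{j,s}=1$ and $\sum sc_{j,s}=-a_j$. Put
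\[
\beta_j=\tfrac12\sum_sc_{j,s}(s+a_j)^2>0,\qquad q^l_{jk}=\ell_lf''(u_\pm)(r_j,r_k),\qquad q_j=q^j_{jj},
\]
\[
\ha_j=a_j-\eta,\qquad h_j=\eta/\ha_j .
\]

\subsection{Spectral criteria}

Let $\cO^\pm$ be the span of the outgoing $r_j^\pm$ at $\eta=0$, and let $\cO=\cO^++\cO^-$. We assume that for every $y\in\R$:

\medskip
(D1) $T^V$ has no eigenvalue $\lambda\ne1$ with $|\lambda|\ge1$ on $\ell^2(y+\Z)$.

\medskip
(D2) Every solution $u\in\ell^2(y+\Z)$ of $\sum_s\partial_sF[V]u(\cdot+s)=0$ is a multiple of $V'$. The $d-1$ outgoing eigenvectors and $\sum_nV'(y+n)$ form a basis of $\R^d$.

\medskip
Condition (D1) follows from the same condition on the linearized scheme. Condition (D2) is the transversality and determinant condition that corresponds to a simple zero of the Evans function at $\lambda=1$. Hypotheses of this kind are the basis of the stability theory of strong stationary discrete shocks \cite{G,S2,C1,C2}.

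With $[u]=u_+^0-u_-^0$, Serre's function is, up to an additive constant,
\begin{equation}\label{Y}
Y(x)=\lim_{N\to\infty}\Big(\sum_{n\le N}\big(V(x+n)-u_-^0\big)-(x+N)[u]\Big).
\end{equation}
It is smooth and $1$-periodic, and $[u]+Y'(x)=\sum_nV'(x+n)$.

Let $\pi_0\neq0$ be a linear form vanishing on $\cO$. By (D2), $\pi_0([u]+Y')$ never vanishes. Hence its mean $\pi_0[u]$ is nonzero, and we scale $\pi_0$ so that $\pi_0[u]=1$. Then $x\mapsto x+\pi_0Y(x)$ is a diffeomorphism commuting with integer translations. Taking it as the new variable preserves our hypotheses and replaces $Y$ by $Y-[u]\pi_0Y$. \emph{We fix this parametrization of $V$.} Then $Y$ takes values in $\cO$, so that
\begin{equation}\label{yj}
Y=Y^+-Y^-,\qquad Y^\pm=\sum_{j\ \rm outgoing}y_j^\pm\,r_j^\pm\big|_{\eta=0}.
\end{equation}

\subsection{Results}

For each outgoing mode let $H_j(X,\tau)$ be the solution, $1$-periodic in $\tau$, of the integrated Burgers equation
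\begin{equation}\label{burgers}
a_j^3\,\partial_XH_j+\tfrac12q_j(\partial_\tau H_j)^2=\beta_j\,\partial_\tau^2H_j\quad(a_jX\ge0),\qquad H_j(0,\cdot)=y_j .
\end{equation}
Here the coefficients are taken at $\eta=0$. By the Cole--Hopf transformation, $H_j$ is smooth and its derivatives of positive order are $O(e^{-c_0|X|})$ for some $c_0>0$. We extend $H_j$ smoothly to $X\in\R$, with $H_j=0$ for $a_jX\le-1$. For incoming modes put $H_j=0$.

Fix smooth cutoffs with $\zeta_++\zeta_-=1$ and $\zeta_\pm(x)=0$ for $\pm x\le-1$. Define
\begin{equation}\label{wake}
V_\eta=V+\zeta_+(u_+-u_+^0),\qquad b_j(x)=h_j\,\partial_\tau H_j\big(\eta^2x,(1+h_j)x\big).
\end{equation}
We call $\sum_\pm\zeta_\pm\sum_jb_jr_j$ the \emph{wake}. We work under one of two alternatives. In both, $(j,k,l)$ runs over triples of pairwise distinct indices with $j$ outgoing, and the coefficients are taken at $\eta=0$.

\medskip
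(A) All these $q_{jk}^l$ vanish. This is automatic if $d\le2$.

\medskip
(B) All the ratios $(a_j^{-1}-a_l^{-1})/(a_k^{-1}-a_l^{-1})$ are irrational, and $\eta$ is restricted to the values $P/N$, where $P$ is a fixed positive integer and $N\in\Z\setminus\{0\}$.

\begin{theo}\label{main}
Assume {\rm (H0)--(H3), (D1)--(D2)}, and {\rm (A)} or {\rm (B)}. Then for every sufficiently small $\eta\neq0$, subject in case {\rm (B)} to the stated restriction, equation \eqref{prof} has a solution $U_\eta$. These solutions satisfy
\begin{equation}\label{asym}
\Big\|U_\eta-V_\eta-\sum_\pm\zeta_\pm\sum_jb_jr_j\Big\|_{H^1(\R)}\longrightarrow0\qquad(\eta\to0).
\end{equation}
\end{theo}

The $H^1(\R)$ norm controls the $\ell^2$ norm on every lattice $y+\Z$. So \eqref{asym} describes the numerical solution uniformly in time. On such a lattice $b_j$ has amplitude $O(|\eta|)$ and wavelength $|\ha_j/\eta|$, and it decays over $O(\eta^{-2})$ cells. It is therefore of order one in $\ell^2$, and is not absorbed by the error.

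\begin{cor}\label{energy}
We have $U_\eta\to V$ uniformly. With $\bar y_j$ the mean of $y_j$ and coefficients taken at $\eta=0$,
\begin{equation}\label{limit}
\lim_{\eta\to0}\|U_\eta-V_\eta\|_{L^2}^2=\sum_{j\ \rm outgoing}\frac{4\beta_j|a_j||r_j|^2}{q_j^2}\,\log\int_0^1e^{-q_j(y_j-\bar y_j)/2\beta_j}\,d\tau .
\end{equation}
For $q_j=0$ the summand is $|a_j||r_j|^2(2\beta_j)^{-1}\int_0^1(y_j-\bar y_j)^2d\tau$. If $Y$ is not constant, then the limit is positive and $\|U_\eta-V_\eta\|_{L^1}\ge c/|\eta|$ for some $c>0$.
\end{cor}

\subsection{Analysis}

Writing $U=\nabla W$ turns \eqref{prof} into a fixed point problem for one step of the integrated scheme followed by a shift. Its linearization $S$ has $1$ in its essential spectrum. As in \cite{TZ}, we build a right inverse of $\mathrm{Id}-S$ by summing $\sum S^n$ at the level of the symbol, and then solve the nonlinear equation by iteration.

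In \cite{TZ} the sum yields exponentially localized functions. Here it does not do so uniformly. The harmonic $e^{2\pi imx}$ has temporal frequency $\delta_m=2\pi m\eta$ modulo $2\pi$, which can be arbitrarily small. A unit source in this harmonic radiates a wave $\nabla w$ of size $|\delta_m|e^{-c\delta_m^2|x|}$. What is uniform is the $L^2$ norm of this wave. We therefore estimate the inverse from an $L^1$-type space to $L^2$, which is just enough for a quadratic nonlinearity. Exponential weights, in the manner of \cite{Sa}, serve only to correct errors localized at the shock.

The same scaling shows that the wake is not a small perturbation, so we must linearize about it. A Cole--Hopf conjugation removes the interaction of each family with its own wake. The other interactions define a bounded operator $K$, which is not small. Most of them oscillate and average out, as in weakly nonlinear geometric optics \cite{MaR,JMR}.

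One interaction survives. A perturbation of the wake changes its mean square, and this drives a slowly varying wave in the other families. That wave displaces the shock, and the displacement perturbs the wake again. However, the new perturbation is a slowly varying \emph{phase shift}, which leaves the mean square unchanged. This closes the loop and gives $\|K^3\|\to0$ (Proposition \ref{nil}).

\subsection{Discussion and open problems}

The theorem has three limitations. First, the spectral conditions are hypotheses. We verify them in Section \ref{apps} for a class of shocks of arbitrary strength, but not for gas dynamics. Stationary discrete shocks can be unstable \cite{BGS}. Second, smoothness of $F$ excludes the Godunov and Roe fluxes, which switch at a stationary shock. Third, when (A) fails we do not reach all small speeds. At a general speed the frequencies $\delta_m$ can enter three-wave resonances with the wake, and we expect that a further condition is then needed.

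We do not prove stability of $U_\eta$. It would be interesting to extend the estimates of Section \ref{inter} to the full resolvent and to address this question.

\medskip
{\bf Plan of the paper.} Section \ref{lin} constructs the right inverse with only the self-interaction of the wake included. Section \ref{inter} treats the remaining interactions. Section \ref{nonlin} proves Theorem \ref{main} and Corollary \ref{energy}. Section \ref{apps} contains examples.

\section{Linearized estimates}\label{lin}

Throughout, $\eps=|\eta|$ is small and $C,c>0$ do not depend on $\eta$. With $I_n=[n,n+1]$, define Banach spaces $\cY\subset\cX$ by
\[
\|g\|_\cY=\sum_n\|g\|_{L^2(I_n)},\qquad \|w\|_\cX=\sup_n\|w\|_{L^2(I_n)}+\|\nabla w\|_{L^2(\R)}.
\]
The spaces $\cY^1,\cX^1$ consist of the functions that lie in $\cY,\cX$ together with their first derivative. The weight $\rho(x)=\eps e^{-c_0\eps^2|x|}$ satisfies $|b_j|\le C\rho$ and
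\begin{equation}\label{rho}
\|\rho u\|_\cY\le C\|u\|_{L^2},\qquad \|\rho w\|_\cY\le C\eps^{-1}\sup_n\|w\|_{L^2(I_n)} .
\end{equation}
Set
\[
\cL^Uw=w(\cdot-\eta)-T^Uw,\qquad \cL_jv=v(\cdot-\eta)-T_jv .
\]

For $v:\R\to\ell^2(\Z)$, with pointwise norm $|v|$, put $\cJ v(x)=\sum_me^{2\pi imx}v_m(x)$. Then $\nabla\cJ=\cJ\nabla$. Write $v(x)=v(x_0)+\int_{x_0}^xv'$, use the Parseval and Minkowski inequalities, and average over $x_0\in I_n$. This gives
\begin{equation}\label{J}
\|\cJ v\|_{L^2(I_n)}\le\int_{I_n}(|v|+|v'|),\qquad \|\nabla\cJ v\|_{L^2(I_n)}\le2\int_{I_{n-1}\cup I_n}|v'| .
\end{equation}
In particular,
\[
\|\cJ v\|_\cY\le\|v\|_{W^{1,1}},\qquad \|\cJ v\|_\cX\le C(\sup|v|+\|v'\|_{L^2}).
\]

\subsection{Constant-coefficient bounds}

Fix a mode $j$ on either side. By (H2), $\Gamma_j(\kappa)=\exp(-ia_j\kappa-\beta_j\kappa^2+O(\kappa^3))$. Hence, for small $\alpha>0$,
\begin{equation}\label{strip}
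|\Gamma_j(\kappa-it\sgn a_j)|\le1-c(t+\kappa^2),\qquad|\kappa|\le\pi,\quad0\le t\le\alpha .
\end{equation}
So for small $\eps$ the operator $\cL_j$ is invertible, by a Neumann series, on
\[
L^2_j=\{v:\ e^{-\alpha x\sgn a_j}v\in L^2\}.
\]
Call the inverse $G_j$.

Let $\delta_m\in(-\pi,\pi]$ equal $2\pi m\eta$ modulo $2\pi$. At $\xi=2\pi m+\kappa$ the symbol of $\cL_j$ is
\begin{equation}\label{symbol}
D_j(\xi)=e^{-i\delta_m-i\eta\kappa}-\Gamma_j(\kappa)=i(\ha_j\kappa-\delta_m)+O(|\kappa|^2+\delta_m^2).
\end{equation}
There are $\kappa_0,\delta_0>0$ such that, for $|\delta_m|\le\delta_0$, this function has exactly one zero $\kappa_{j,m}$ in $|\kappa|\le\kappa_0$. The zero is simple, lies in $|\kappa|\le\kappa_0/2$, and satisfies
\begin{equation}\label{root}
\kappa_{j,m}=\frac{\delta_m}{\ha_j}+\frac{i\beta_j\delta_m^2}{\ha_j^3}+O(\delta_m^3),\qquad \sgn(a_j)\im\kappa_{j,m}\ge c\delta_m^2 .
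\end{equation}
For real $\kappa,\delta_m\in[-\pi,\pi]$ the symbol vanishes only at $\kappa=\delta_m=0$. By compactness we may shrink $\alpha$ so that $|D_j|\ge c$ on the part of the strip $|\im\xi|\le\alpha$ outside these discs. We also take $3\alpha<\theta$. Below, $\delta$, $\kappa_j$ and $\mu$ denote the diagonal operators on $\ell^2$ with entries $\delta_m$, $\kappa_{j,m}$ and $\mu_m$.

\begin{prop}\label{free}
$G_j$ extends from $\cY\cap L^2_j$ to a uniformly bounded operator $\cY\to\cX$. More precisely, $G_jg=\cJ v+Rg$, where $v_m=0$ for $|\delta_m|>\delta_0$ and
\begin{equation}\label{free1}
\|Rg\|_\cY+\sup|v|+\|v'\|_{L^2}+\|v'-i\kappa_jv\|_{W^{1,1}}\le C\|g\|_\cY .
\end{equation}
For $\Lambda\ge1$, the part $v^\Lambda$ of $v$ with $|\delta_m|>\Lambda\eps$ satisfies
\begin{equation}\label{free2}
\eps^2\|v^\Lambda\|_{L^1}+\eps\|(v^\Lambda)'\|_{L^1}\le C(\Lambda^{-1}+\eps)\|g\|_\cY .
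\end{equation}
\end{prop}

\begin{proof}
Take $a_j>0$; the other case is symmetric. Choose bounded constants $C_m$ so that
\[
R(\xi)=\frac1{D_j(\xi)}-\sum_{|\delta_m|\le\delta_0}\frac{C_m\,e^{-(\xi-2\pi m)^2}}{i(\xi-2\pi m-\kappa_{j,m})}
\]
has no poles in $|\im\xi|\le\alpha$. By the maximum principle on the discs, $R$ is uniformly bounded in this strip. The multiplier $R$ is therefore bounded on $L^2(e^{\pm2\alpha x}dx)$. It maps $L^2(I_{n'})$ to $L^2(I_n)$ with norm at most $Ce^{-\alpha|n-n'|}$, and so it is bounded on $\cY$.

Let $\mathcal N$ be the Gaussian with Fourier transform $e^{-\xi^2}$, and put $g_m=\mathcal N*(e^{-2\pi imx}g)$. Parseval's identity on each cell gives
\[
|(g_m(x))_m|\le\sum_n\|\mathcal N(x-\cdot)g\|_{L^2(I_n)},
\]
and likewise for the derivative. Thus $\|(g_m)_m\|_{W^{1,1}}\le C\|g\|_\cY$. Inverting the Fourier transform on $\im\xi=-\alpha$, we obtain $G_jg=\cJ v+Rg$ with
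\[
v_m(x)=C_m\int_{-\infty}^xe^{i\kappa_{j,m}(x-x')}g_m(x')\,dx' .
\]
By \eqref{root}, $|e^{i\kappa_{j,m}x}|\le1$ for $x\ge0$, and $\int_0^\infty|\kappa_{j,m}e^{i\kappa_{j,m}x}|^2dx\le C$ uniformly in $m$. Minkowski's inequality now gives \eqref{free1}.

For $|\delta_m|>\Lambda\eps$ and $x>0$ we have
\[
|e^{i\kappa_{j,m}x}|\le e^{-c\Lambda^2\eps^2x},\qquad|\kappa_{j,m}e^{i\kappa_{j,m}x}|\le Cx^{-1/2}e^{-c\Lambda^2\eps^2x}.
\]
The integrals of the right sides are $O((\Lambda\eps)^{-2})$ and $O((\Lambda\eps)^{-1})$. This gives \eqref{free2}.
\end{proof}

\begin{lem}\label{plug}
Let $v_m=0$ for $|\delta_m|>\delta_1$, where $\delta_1\le\delta_0$, and put $\chi=v'-i\kappa_jv$. Then
\[
\|\cL_j\cJ v-\ha_j\cJ\chi\|_\cY\le C\big(\|\chi'\|_{L^1}+\delta_1\|\chi\|_{L^1}\big).
\]
\end{lem}

\begin{proof}
We have $\cL_j\cJ v=\cJ\big(e^{-i\delta}v(\cdot-\eta)-\sum c_{j,s}v(\cdot+s)\big)$. For each shift $s$, including $s=-\eta$, insert
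\[
v(x+s)=e^{i\kappa_js}v(x)+\int_0^se^{i\kappa_j(s-t)}\chi(x+t)\,dt .
\]
The terms in $v(x)$ cancel, because $\kappa_{j,m}$ is a zero of \eqref{symbol}. The integral equals $s\chi(x)$ up to an error whose $W^{1,1}$ norm is at most $C(\|\chi'\|_{L^1}+\delta_1\|\chi\|_{L^1})$. Since $-\eta-\sum sc_{j,s}=\ha_j$, the claim follows from \eqref{J}.
\end{proof}

\subsection{Cole--Hopf conjugation}

Let $\Phi(X,\tau)$ be smooth and $1$-periodic in $\tau$, with derivatives of positive order $O(e^{-c_0|X|})$. If $\Phi$ is attached to the mode $j$, put
\[
\Phi^\flat(x)=\Phi(\eta^2x,(1+h_j)x).
\]
An integer shift $x\to x+s$ changes $\tau$ by $sh_j$ modulo $1$. The shift $x\to x-\eta$ changes $\tau$ by $-a_jh_j$. Taylor expansion therefore gives
\begin{equation}\label{taylor}
\begin{aligned}
\Phi^\flat(\cdot+s)-\Phi^\flat&=sh_j\Phi_\tau^\flat+O(\eps\rho),\\
\Phi^\flat(\cdot-\eta)-\Phi^\flat&=-a_jh_j\Phi_\tau^\flat+O(\eps\rho),\\
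\cL_j\Phi^\flat&=h_j^2\,(a_j^3\Phi_X-\beta_j\Phi_{\tau\tau})^\flat+O(\eps^2\rho).
\end{aligned}
\end{equation}
The $x$-derivatives of the errors obey the same bounds.

Let $E_j=\exp(-q_jH_j/2\beta_j)$, with the coefficients of \eqref{burgers}. Both $E_j$ and $E_j\partial_\tau H_j$ solve $a_j^3\Phi_X=\beta_j\Phi_{\tau\tau}$ for $a_jX\ge0$. So, on the support of $\zeta_\pm$,
\begin{equation}\label{heat}
\cL_jE_j^\flat=O(\eps^2\rho),\qquad\cL_j(E_j\partial_\tau H_j)^\flat=O(\eps^2\rho).
\end{equation}
Define
\[
\cM_jv=\frac{\cL_j(E_j^\flat v)}{E_j^\flat(\cdot-\eta)} .
\]
For incoming modes $\cM_j=\cL_j$. The inverse of $\cM_j$ on $L^2_j$ is $(E_j^\flat)^{-1}G_jE_j^\flat(\cdot-\eta)$. It is uniformly bounded from $\cY$ to $\cX$, since $\nabla E_j^\flat=O(\rho)$. A direct computation gives
\begin{equation}\label{ML}
(\cM_j-\cL_j)v=\frac{\cL_jE_j^\flat}{E_j^\flat(\cdot-\eta)}\,v+\sum_sc_{j,s}\Big(1-\frac{E_j^\flat(\cdot+s)}{E_j^\flat(\cdot-\eta)}\Big)\big(v(\cdot+s)-v\big).
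\end{equation}
By \eqref{taylor}, the first bracket in the sum is $(s+a_j)q_jb_j/2\beta_j+O(\eps\rho)$. Moreover $\sum c_{j,s}s(s+a_j)=2\beta_j$. Using \eqref{rho} and \eqref{heat}, we obtain
\begin{equation}\label{ML2}
\big\|\zeta_\pm\big((\cM_j-\cL_j)v-q_jb_j\nabla v\big)\big\|_\cY\le C\big(\eps\|v\|_\cX+\|\rho\nabla^2v\|_\cY\big).
\end{equation}

\subsection{The right inverse}

Our reference operator is
\[
\cL_0=\cL^{V_\eta}+\sum_\pm\zeta_\pm\sum_jr_j(\cM_j-\cL_j)\ell_j .
\]
As $x\to\pm\infty$ it agrees with $\sum_jr_j\cM_j\ell_j$ up to coefficients $O(e^{-\theta|x|})$.

Choose $\Omega_\eta:\R\to GL_d(\C)$, smooth in $(x,\eta)$, whose $j$th row is $e^{-\alpha x\sgn a_j}\ell_j$ for $\pm x\ge1$. Let $\cH$ be the space with norm $\|\Omega_\eta w\|_{L^2}$. In $\cH$ the incoming components must decay, while the outgoing ones may grow.

\begin{lem}\label{weighted}
$\cL_0$ is invertible on $\cH$, uniformly for small $\eta$.
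\end{lem}

\begin{proof}
First let $\eta=0$ and consider $\tilde T_y=\Omega_0T^V\Omega_0^{-1}$ on $\ell^2(y+\Z)$. Since $2\alpha<\theta$, it is a compact perturbation of a direct sum of half-line compressions of constant-coefficient operators. These have norm less than $1$ by \eqref{strip}. So any spectrum in $|\lambda|\ge1$ consists of eigenvalues.

Suppose $T^Vw=\lambda w$ with $|\lambda|\ge1$ and $\Omega_0w\in\ell^2$. The incoming components of $w$ decay exponentially. For an outgoing mode, $v=\zeta_\pm\ell_jw$ satisfies $(\lambda-T_j)v=g$ with $g=O(e^{-2\alpha|x|})$. Hence $\hat v=\hat g/(\lambda-\Gamma_j)$ on the line $\im\kappa=-\alpha\sgn a_j$.

If $\lambda\ne1$, then \eqref{strip} lets us move the contour to the real axis. Thus $w\in\ell^2$, and $w=0$ by (D1).

If $\lambda=1$, the same argument applies to $\nabla v$, because $(1-e^{-i\kappa})/(1-\Gamma_j(\kappa))$ is regular at $0$. So $\nabla w$ decays exponentially, and $w$ has limits $w_\pm$ in the complexification of $\cO^\pm$. By (D2), $\nabla w$ is a multiple of $V'$. Its sum $w_+-w_-$ lies in the complexification of $\cO$, so the multiple is zero. Then $w$ is constant, and it vanishes because $\cO^+\cap\cO^-=\{0\}$.

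Thus each $\tilde T_y$ has spectral radius less than $1$. By continuity in $y\in[0,1]$, there is $n_0$ with $\|\tilde T_y^{n_0}\|\le1/2$ for all $y$.

Now let $Sw=(T^{V_\eta}w)(\cdot+\eta)$. The operator $\Omega_\eta S\Omega_\eta^{-1}$ is a translation by $\eta$ composed with a difference operator whose coefficients are bounded and Lipschitz in $(x,\eta)$. Its $n_0$th power is therefore a translation composed with $(\Omega_0T^V\Omega_0^{-1})^{n_0}+O(\eps)$. So $\|S^{n_0}\|_\cH\le3/4$, and the series $\sum S^n$ inverts $\cL^{V_\eta}$ up to a translation. Finally, $\cL_0-\cL^{V_\eta}$ is diagonal for large $|x|$ and has coefficients $O(\eps)$. Its norm on $\cH$ is thus $O(\eps)$.
\end{proof}

\begin{prop}\label{inverse}
There is a real, uniformly bounded operator $\cR:\cY\to\cX$ with the following properties.

{\rm(i)} $\cL_0\cR=\mathrm{Id}$. Also $\cR\cL_0w=w$ whenever $w\in\cY+\cH$ and $\cL_0w\in\cY$.

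{\rm(ii)} $\zeta_\pm\ell_j\cR g=(E_j^\flat)^{-1}G_jg_j$, where $\|g_j\|_\cY\le C\|g\|_\cY$.

{\rm(iii)} $\cR$ maps $\cY^1$ to $\cX^1$, and $[\partial_x,\cR]$ is uniformly bounded from $\cY$ to $\cX$.
\end{prop}

\begin{proof}
For $g\in\cY\cap\cH$ put $w=\cR g=\cL_0^{-1}g$. The function
\[
w^1=\sum_\pm\zeta_\pm\sum_jr_j\cM_j^{-1}(\zeta_\pm\ell_jg)
\]
lies in $\cH$, and $\|w^1\|_\cX\le C\|g\|_\cY$. The error $g-\cL_0w^1$ comes only from the cutoffs and from exponentially decaying coefficients. Hence
\[
\|e^{2\alpha|x|}(g-\cL_0w^1)\|_{L^2}\le C\|g\|_\cY .
\]
Lemma \ref{weighted} gives $\|w-w^1\|_\cH\le C\|g\|_\cY$, and so $\|e^{-\alpha|x|}w\|_{L^2}\le C\|g\|_\cY$.

It follows in the same way that $\cM_j(\zeta_\pm\ell_jw)-\zeta_\pm\ell_jg$ has $\cY$ norm at most $C\|g\|_\cY$. Since $\zeta_\pm\ell_jw\in L^2_j$, we obtain (ii), and with it $\|w\|_\cX\le C\|g\|_\cY$. Extend $\cR$ to $\cY$ by density.

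The second claim in (i) holds for $w\in\cH$ by definition. It holds for $w\in\cY$ by density, since $\cL_0$ is bounded on $\cY$. It then holds for sums.

Let $\cL_0'$ be obtained by differentiating the coefficients of $\cL_0$. It is bounded on $\cH$. By \eqref{taylor}--\eqref{ML}, it is also uniformly bounded from $\cX$ to $\cY$. For $g\in C_c^\infty$, difference quotients in $\cH$ give $(\cR g)'=\cR(g'-\cL_0'\cR g)$. This proves (iii) by density.
\end{proof}

\section{Interaction estimates}\label{inter}

\subsection{Linearization about the wake}

Define the potential
\[
\Psi(x)=u_-^0x+\sum_{n\ge0}\big(V(x-n)-u_-^0\big)+Y^-(x).
\]
Then $\nabla\Psi=V$. By \eqref{Y} and \eqref{yj}, $\Psi-u^0_\pm x-Y^\pm$ decays exponentially as $x\to\pm\infty$, together with its derivatives. Differentiating $F[V]\equiv f(u_-^0)$ gives $T^V\Psi'=\Psi'$.

Our approximate profile is $U_a=\nabla W_a$, where
\begin{equation}\label{Wa}
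W_a=\Psi+\sum_\pm\zeta_\pm\Big((u_\pm-u_\pm^0)x+\sum_jH_j^\flat r_j-Y^\pm\Big).
\end{equation}
Since $H_j(0,\cdot)=y_j$, the difference $W_a-\Psi$ and its derivatives are $O(\eps(1+|x|))$. By \eqref{taylor},
\begin{equation}\label{Ua}
U_a=V_\eta+\sum_\pm\zeta_\pm\sum_jb_jr_j+O\big(\eps\rho+\eps\mathbf 1_{|x|\le2}\big),
\end{equation}
with the same bound for the derivative of the error.

Put
\[
\cL_a=\cL^{U_a},\qquad\cC=\cL_a-\cL_0,\qquad K=\cC\cR .
\]
Both $\cC$ and $[\partial_x,\cC]$ are uniformly bounded from $\cX$ to $\cY$. Expand $\partial_sF[U_a]-\partial_sF[V_\eta]$ using \eqref{Ua} and $\sum_{s,s'}\partial_s\partial_{s'}F=f''$. Subtracting \eqref{ML2}, we get
\begin{equation}\label{C}
\cC w=\sum_\pm\zeta_\pm\psum_{j,k,l}q^l_{jk}\,r_l\,b_j\nabla\ell_kw+O_\cY\big(\eps\|w\|_\cX+\|\rho\nabla^2w\|_\cY\big).
\end{equation}
The primed sum runs over triples with $j$ outgoing and $j,k,l$ not all equal. In case (A) we also omit the pairwise distinct triples, since their coefficients are $O(\eps)$.

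We use the following fact repeatedly. Let $(j,k,l)$ occur in the primed sum. Let $\nu,\nu'$ be nonzero integers, with $\nu+\nu'\ne0$ if $j=k$. Then
\begin{equation}\label{nonres}
\Delta=\nu(\ha_j^{-1}-\ha_l^{-1})+\nu'(\ha_k^{-1}-\ha_l^{-1})\quad\text{is nonzero at }\eta=0 .
\end{equation}
This is immediate when two indices coincide, and it is assumption (B) otherwise.

\subsection{Wave packets}

\begin{defi}\rm
An \emph{$M$-packet} is a function $r_l\cJ\phi$, where $\phi$ vanishes for $\pm x\le-1$ (the sign being the side of $r_l$), such that for some real numbers $\mu_m$
\[
|\phi|\le M\eps\rho,\qquad\|\phi'-i\mu\phi\|_{W^{1,1}}\le M\eps^2,
\]
and $|\delta_m|+|\mu_m|\le M\eps$ whenever $\phi_m\not\equiv0$. The packet is \emph{slow} if $|\delta_m|\le\eps^{3/2}$ for all such $m$. It is \emph{detuned} if $|\mu_m-\delta_m/\ha_l|\ge\eps^{3/2}/M$ for all such $m$.
\end{defi}

Every $M$-packet satisfies $\|\phi\|_{L^1}\le C_M$ and $\|\phi'\|_{L^1}\le C_M\eps$.

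\begin{lem}\label{decomp}
For every $\gamma\in(0,1)$ there is $M$ such that, for small $\eps$ and $\|g\|_\cY\le1$, the function $Kg$ is a sum of at most $M$ slow or detuned $M$-packets, plus a remainder of $\cY$ norm at most $C\gamma+M\eps^{1/2}$. The constant $C$ does not depend on $\gamma$.
\end{lem}

\begin{proof}
Let $w=\cR g$ and $w_k=\zeta_\pm\ell_kw$. In \eqref{C} we may replace $\ell_kw$ by $w_k$ at a cost $O(\eps)$. We may also replace each $b_j$ by a partial sum of its Fourier series in $\tau$. The error is at most $\gamma\rho$ pointwise, so the cost is $C\gamma$. This partial sum contains only harmonics $\nu\ne0$.

By Propositions \ref{free} and \ref{inverse}, $w_k=(E_k^\flat)^{-1}(\cJ v+Rg_k)$. We make three changes:
\begin{itemize}
\item delete $Rg_k$;
\item delete $v^\Lambda$, with $\Lambda=1/\gamma$;
\item replace $E_k^{-1}$ by a partial Fourier sum in $\tau$ that is $\gamma$-close to it in $C^1$.
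\end{itemize}
The result has the form $\cJ\tilde v$. By \eqref{rho}, \eqref{J}, \eqref{free1} and \eqref{free2},
\begin{equation}\label{d1}
\|\rho\nabla(w_k-\cJ\tilde v)\|_\cY\le C(\gamma+\eps).
\end{equation}

Multiplication by $e^{2\pi i\nu(1+h_k)x}$ shifts the index $m$ to $m+\nu$ and multiplies the amplitude by $e^{2\pi i\nu h_kx}$. For the indices that remain, $\delta_{m+\nu}=\delta_m+2\pi\nu\eta$, so that
\[
\delta_m/\ha_k+2\pi\nu h_k=\delta_{m+\nu}/\ha_k .
\]
Hence $\tilde v_m=0$ for $|\delta_m|>C_\gamma\eps$. Moreover, by \eqref{root} and \eqref{free1}, $\tilde v$ and $\chi=\tilde v'-i\delta\tilde v/\ha_k$ satisfy
\begin{equation}\label{d2}
\sup|\tilde v|\le C_\gamma,\qquad\int\rho\,(|\chi|+|\chi'|)\le C_\gamma\eps .
\end{equation}
It follows from \eqref{J} that, for bounded integers $s$,
\[
\big\|\rho\big(\nabla\cJ\tilde v(\cdot+s)-\cJ(i\delta\tilde v/\ha_k)\big)\big\|_\cY\le C_\gamma\eps .
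\]
Together with \eqref{d1}, this shows that $\|\rho\nabla^2w\|_\cY\le C\gamma+C_\gamma\eps$. It also lets us replace $\nabla w_k$ in \eqref{C} by $\cJ(i\delta\tilde v/\ha_k)$. The components with $|\delta_m|<\eps^{3/2}$ then contribute only $C_\gamma\eps^{1/2}$, and we delete them.

What remains is a finite sum, over $(j,k,l)$ and harmonics $\nu\ne0$ of $b_j$, of terms $r_l\cJ\phi$ with
\[
\phi_{m+\nu}=\zeta_\pm\,\eta\,\Phi(\eta^2x)\,e^{2\pi i\nu h_jx}\,\delta_m\tilde v_m .
\]
Here $\Phi$ and its derivatives are $O(e^{-c_0|X|})$. By \eqref{d2} each term is a packet, with $\mu_{m+\nu}=2\pi\nu h_j+\delta_m/\ha_k$. Therefore
\begin{equation}\label{mismatch}
\mu_{m+\nu}-\frac{\delta_{m+\nu}}{\ha_l}=2\pi\nu\eta\,(\ha_j^{-1}-\ha_l^{-1})+\delta_m(\ha_k^{-1}-\ha_l^{-1}).
\end{equation}
There are four cases.
\begin{itemize}
\item If $k=l\ne j$, then \eqref{mismatch} has modulus at least $c\eps$.
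\item If $j=l\ne k$, it has modulus at least $c|\delta_m|\ge c\eps^{3/2}$.
\item If $j=k\ne l$, it equals $\delta_{m+\nu}(\ha_j^{-1}-\ha_l^{-1})$. The packet then splits into a slow and a detuned one.
\item If $j,k,l$ are pairwise distinct, we are in case (B). Then $\delta_m=2\pi\eta\nu'/P$ with $\nu'\in\Z$ and $0<|\nu'|\le C_\gamma$. Only finitely many pairs $(P\nu,\nu')$ occur. By \eqref{nonres}, the modulus is at least $c_\gamma\eps$.
\end{itemize}
This proves the lemma.
\end{proof}

\begin{lem}\label{detuned}
A detuned $M$-packet $g$ satisfies $\|Kg\|_\cY\le C_M\eps^{1/2}$ for small $\eps$.
\end{lem}

\begin{proof}
Let $g=r_l\cJ\phi$. By \eqref{root}, $|\mu_m-\kappa_{l,m}|\ge\eps^{3/2}/2M$ whenever $\phi_m\not\equiv0$. Put
\[
z_m=\frac{\phi_m}{i\ha_l(\mu_m-\kappa_{l,m})},\qquad\chi=z'-i\mu z .
\]
Then
\[
|z|\le C_M\eps^{-1/2}\rho,\qquad\|\chi\|_{W^{1,1}}\le C_M\eps^{1/2},\qquad\ha_l(z'-i\kappa_lz)=\phi+\ha_l\chi .
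\]
So $w=r_l\cJ z$ lies in $\cY$, and $\|w\|_\cX\le C_M\eps^{1/2}$. Lemma \ref{plug} gives $\|\cL_l\cJ z-\cJ\phi\|_\cY\le C_M\eps^{1/2}$.

On functions supported in $\pm x\ge-1$, the difference $\cL_0-\cL^{u_\pm}$ is uniformly bounded from $\cX$ to $\cY$. Hence $\|\cL_0w-g\|_\cY\le C_M\eps^{1/2}$. By Proposition \ref{inverse}(i), $\cR g=w+\cR(g-\cL_0w)$. This has $\cX$ norm at most $C_M\eps^{1/2}$.
\end{proof}

The next lemma shows that a slow source acts on the wake only through a phase shift, which is represented by $\sigma$.

\begin{lem}\label{slow}
Let $g$ be a slow $M$-packet. There is $\sigma\in\ell^2$, with $|\sigma|\le C_M$ and $\sigma_m=0$ for $|\delta_m|>\eps^{3/2}$, such that
\begin{equation}\label{Kslow}
Kg=\sum_\pm\zeta_\pm\psum_{j,k,l}q^l_{jk}\,r_l\,b_j\,h_k(\partial_\tau^2H_k)^\flat P_k+O_\cY(C_M\eps^{1/2}).
\end{equation}
Here $P_k=\cJ(e^{i\kappa_kx}\sigma)$ for outgoing $k$, and $P_k=0$ for incoming $k$.
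\end{lem}

\begin{proof}
In this proof constants may depend on $M$, and all sequences are supported in $|\delta_m|\le\eps^{3/2}$. Write $g=\sum r_k\cJ\phi_k$, summed over the modes of both sides, where only one $\phi_k$ is nonzero.

\emph{Construction.} For each mode we solve
\[
\ha_k(v_k'-i\kappa_kv_k)=\phi_k .
\]
For an incoming mode we take $v_k(x)=-\ha_k^{-1}\int_x^{\pm\infty}e^{i\kappa_k(x-x')}\phi_k(x')\,dx'$. Next we determine $A_m\in\C^d$ and $\sigma_m\in\C$ from the $d+1$ equations
\begin{equation}\label{match}
\ell_k(A_m+\sigma_mu_\pm)=v_{k,m}(0),\qquad k\text{ incoming}.
\end{equation}
This system is uniformly invertible. Indeed, at $\eta=0$ a real solution of the homogeneous system has $A+\sigma u_\pm^0\in\cO^\pm$. Then $\sigma[u]\in\cO$, so $\sigma=0$ and $A\in\cO^+\cap\cO^-=\{0\}$. For outgoing modes we impose the relation in \eqref{match} as the initial condition for $v_k$.

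By \eqref{root}, on the side of the mode $k$ (enlarged by a bounded interval) we have
\begin{equation}\label{s1}
|v_k|\le C,\qquad|v_k'|\le C\eps^{3/2}.
\end{equation}
The same bounds hold for $e^{i\kappa_kx}\sigma$ when $k$ is outgoing. For incoming $k$, both $v_k$ and $v_k'$ are also integrable on that side.

Let $\psi=\Psi'-\sum_\pm\zeta_\pm(u_\pm^0+(Y^\pm)')$, which decays exponentially. Set
\[
w=\sum_\pm\zeta_\pm\sum_kr_k\big(\cJ v_k+(\partial_\tau H_k)^\flat P_k\big)+\psi\,\cJ\sigma .
\]
Then $w\in\cY+\cH$. We claim that
\begin{equation}\label{s2}
\|\cL_0w-g\|_\cY\le C\eps^{1/2}.
\end{equation}

\emph{The region $|x|\le\eps^{-1/4}$.} We compare $w$ with $w^0=\cJ A+\Psi'\cJ\sigma$. The functions $\cJ A$ and $\cJ\sigma$ are $1$-periodic, so $T^Vw^0=w^0$. Also, $w^0(\cdot-\eta)-w^0=O(\eps)$ in each $L^2(I_n)$, because $|\delta_m|\le\eps^{3/2}$. Thus $\cL_0w^0=O(\eps)$ in each $L^2(I_n)$.

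By \eqref{match}, \eqref{s1} and $H_k(0,\cdot)=y_k$, we have $\|w-w^0\|_{L^2(I_n)}\le C\eps(1+|n|)$. Finally $\|g\|_{L^2(I_n)}\le C\eps^2$. Summing over $|n|\le\eps^{-1/4}+1$ gives $C\eps^{1/2}$.

\emph{The region $|x|\ge\eps^{-1/4}$.} Up to exponentially small errors, we may delete $\psi$ and replace $\cL_0$ by $\sum r_k\cM_k\ell_k$. Lemma \ref{plug} gives $\cL_k\cJ v_k=\cJ\phi_k+O_\cY(\eps)$. By \eqref{ML}, \eqref{s1} and \eqref{rho}, $(\cM_k-\cL_k)\cJ v_k=O_\cY(\eps^{1/2})$ in this region.

It remains to bound $\cL_k(BP_k)$, where $B=(E_k\partial_\tau H_k)^\flat$. With $d_sv=v(\cdot+s)-v$, the product rule reads
\[
\cL_k(BP_k)=B\,\cL_kP_k+P_k\,\cL_kB+d_{-\eta}B\,d_{-\eta}P_k-\sum_sc_{k,s}\,d_sB\,d_sP_k .
\]
Here $\cL_kP_k=0$, and $\cL_kB=O(\eps^2\rho)$ by \eqref{heat}. The differences of $B$ are $O(\rho)$, and those of $P_k$ are $O(\eps^{3/2})$ in each $L^2(I_n)$. By \eqref{rho} the total is $O_\cY(\eps^{1/2})$. This proves \eqref{s2}.

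\emph{Conclusion.} By Proposition \ref{inverse}(i), $\|\cR g-w\|_\cX\le C\eps^{1/2}$. By \eqref{taylor} and \eqref{s1}, both
\[
\zeta_\pm\big(\nabla\ell_kw-h_k(\partial_\tau^2H_k)^\flat P_k\big)\qquad\text{and}\qquad\nabla^2w
\]
are $O(\eps^{3/2}+e^{-c|n|})$ in $L^2(I_n)$. Inserting this into \eqref{C} gives \eqref{Kslow}.
\end{proof}

\subsection{Nilpotency and inversion}

\begin{prop}\label{nil}
We have $\|K^3\|_{\cY\to\cY}\to0$ as $\eta\to0$. For small $\eta$, the operator $\cL_a$ has a real right inverse $\cR_a:\cY^1\to\cX^1$, bounded uniformly in $\eta$.
\end{prop}

\begin{proof}
Let $g$ be a slow $M$-packet, and expand the coefficients $b_jh_k(\partial_\tau^2H_k)^\flat$ in \eqref{Kslow} in Fourier series. If $j\ne k$, only harmonics $(\nu,\nu')$ with $\nu\nu'\ne0$ occur. If $j=k$, the coefficient is
\[
\tfrac12h_j^2\big(\partial_\tau(\partial_\tau H_j)^2\big)^\flat .
\]
It has mean zero in $\tau$, so the terms with $\nu+\nu'=0$ cancel.

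Given $\gamma'>0$, truncate the series with an error $C_M\gamma'$ in $\cY$. Each of the finitely many remaining terms has the form
\[
r_l\,\zeta_\pm\,\eta^2\Phi(\eta^2x)\,e^{2\pi i(\nu(1+h_j)+\nu'(1+h_k))x}P_k .
\]
This is a packet, and its mismatch $\mu_m-\delta_m/\ha_l$ equals $2\pi\eta\Delta+O(\eps^{3/2})$. By \eqref{nonres} it is detuned. Applying Lemma \ref{detuned} and letting $\gamma'\to0$, we find that $\|K^2g\|_\cY\to0$ as $\eta\to0$, uniformly over slow $M$-packets.

The operator $K$ is uniformly bounded. Lemmas \ref{decomp} and \ref{detuned} therefore give $\limsup\|K^3\|\le C\gamma$ for every $\gamma>0$. This is the first claim.

For small $\eta$ it follows that $\|K^n\|_{\cY\to\cY}\le C2^{-n/3}$. By Proposition \ref{inverse}(iii), $[\partial_x,K]$ is uniformly bounded on $\cY$. The Leibniz rule then gives $\|K^n\|_{\cY^1\to\cY^1}\le C(1+n)2^{-n/3}$. Since $\cL_a\cR=\mathrm{Id}+K$, we may take $\cR_a=\cR\sum_{n\ge0}(-K)^n$.
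\end{proof}

\section{Nonlinear analysis}\label{nonlin}

\subsection{The residual}

Define
\[
\cF(W)=W(\cdot-\eta)-W+F[\nabla W]+\eta u_--f(u_-).
\]
If $\cF(W)=0$, then $U=\nabla W$ solves the difference equation in \eqref{prof}. By the Rankine--Hugoniot relation, $\cF(u_\pm x)=0$.

\begin{lem}\label{residual}
There are real functions $z=z_\eta$ such that
\[
\|\nabla z\|_{H^1}+\|\cF(W_a)-\cL_az\|_{\cY^1}\longrightarrow0\qquad(\eta\to0).
\]
\end{lem}

\begin{proof}
We have $\cF(\Psi)=O(\eps)$ and $W_a-\Psi=O(\eps(1+|x|))$, with derivatives. So the region $|x|\le\eps^{-1/4}$ contributes $O(\eps^{1/2})$ to $\|\cF(W_a)\|_{\cY^1}$.

Outside this region, $W_a$ is exponentially close to $u_\pm x+\sum H_j^\flat r_j$. By \eqref{taylor},
\[
\cF\Big(u_\pm x+\sum_jH_j^\flat r_j\Big)=\sum_jr_j\cL_jH_j^\flat+\tfrac12\sum_{j,k,l}q^l_{jk}b_jb_kr_l+O(\eps^2\rho),
\]
with the same bound for the derivative of the error. By \eqref{burgers}, the terms $j=k=l$ cancel the first sum up to $O(\eps^2\rho)$. Hence
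\[
\cF(W_a)=\tfrac12\sum_\pm\zeta_\pm\psum_{j,k,l}q^l_{jk}b_jb_kr_l+O_{\cY^1}(\eps^{1/2}).
\]

Fix $\gamma>0$. Up to an error $\gamma$ in $\cY^1$, the sum equals a finite sum of terms
\[
g=r_l\,\zeta_\pm\,\eta^2\Phi(\eta^2x)e^{i\xi x},\qquad\xi=2\pi\big(\nu(1+h_j)+\nu'(1+h_k)\big),\quad\nu\nu'\ne0,
\]
where $\Phi$ and its derivatives are $O(e^{-c_0|X|})$.

If $j=k$ and $\nu+\nu'=0$, then $\xi=0$, and we set
\[
z_g=r_l\,\zeta_\pm\,\ha_l^{-1}\int_0^{\eta^2x}\Phi(X)\,dX .
\]
Otherwise, \eqref{symbol} and \eqref{nonres} give
\[
|D_l(\xi)|=2\pi\eps|\ha_l\Delta|+O(\eps^2)\ge c_\gamma\eps,
\]
and we set $z_g=g/D_l(\xi)$. Note that $e^{-i\xi}-1=O(\eps)$. In both cases we find, with the same bounds for first derivatives,
\[
|\nabla z_g|\le C_\gamma\big(\eps\rho+\eps\mathbf 1_{|x|\le C}\big),\qquad|\cL^{u_\pm}z_g-g|\le C_\gamma\big(\eps^2\rho+\eps\mathbf 1_{|x|\le C}\big).
\]
Thus $\|\nabla z_g\|_{H^1}\le C_\gamma\eps$.

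Near the support of $z_g$, the difference $\partial_sF[U_a]-\partial_sF[u_\pm]$ and its derivative are $O(\rho+e^{-\theta|x|})$. So $\|\cL_az_g-g\|_{\cY^1}\le C_\gamma\eps$.

Let $z$ be the real part of $\sum z_g$. The quantity in the lemma is then at most $\gamma+C_\gamma\eps^{1/2}$. It remains to let $\gamma$ tend to zero sufficiently slowly with $\eta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\cF(W_a+w)=\cF(W_a)+\cL_aw+Q(\nabla w)$, where
\[
Q(u)=F[U_a+u]-F[U_a]-\sum_s\partial_sF[U_a]\,u(\cdot+s).
\]
The functions $U_a$ and $U_a'$ are uniformly bounded, and $H^1(I_n)$ is an algebra. The Cauchy--Schwarz inequality in $n$ therefore gives, for $u,\tilde u$ small in $H^1$,
\[
\|Q(u)-Q(\tilde u)\|_{\cY^1}\le C\big(\|u\|_{H^1}+\|\tilde u\|_{H^1}\big)\|u-\tilde u\|_{H^1}.
\]
Let $g_0=\cF(W_a)-\cL_az$ and $\vartheta=\|\nabla z\|_{H^1}+\|g_0\|_{\cY^1}$. By Lemma \ref{residual}, $\vartheta\to0$. By Proposition \ref{nil}, for small $\eta$ the map
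\[
u\longmapsto-\nabla z-\nabla\cR_a\big(g_0+Q(u)\big)
\]
is a contraction of a ball of radius $C\vartheta$ in $H^1(\R)$.

Let $u$ be its fixed point, and put $w=-z-\cR_a(g_0+Q(u))$. Then $\nabla w=u$ and $\cF(W_a+w)=0$. So $U_\eta=U_a+u$ is a continuous solution of the difference equation. It tends to $u_\pm$ at $\pm\infty$, because $u\in H^1(\R)$. Finally, \eqref{asym} follows from \eqref{Ua} and $\|u\|_{H^1}\le C\vartheta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{energy}]
Uniform convergence follows from \eqref{asym} and $|b_j|\le C\eps$.

Expand $\int\zeta_\pm^2b_jb_k\,dx$ in Fourier series and substitute $X=\eta^2x$. Every term oscillates in $X$ with frequency at least $c/\eps$, except those with $j=k$ and $\nu+\nu'=0$. By the Riemann--Lebesgue lemma and \eqref{asym}, the limit in \eqref{limit} equals
\[
\sum_{j\ \rm outgoing}\frac{|r_j|^2}{a_j^2}\int_{a_jX\ge0}\int_0^1(\partial_\tau H_j)^2\,d\tau\,dX .
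\]
Suppose $q_j\ne0$. Integrating \eqref{burgers} shows that the double integral is $2|a_j|^3(\bar y_j-H_j^\infty)/q_j$, where $H_j^\infty$ is the limit of $H_j$ as $a_jX\to+\infty$. The mean of $E_j$ is conserved, so
\[
e^{-q_jH_j^\infty/2\beta_j}=\int_0^1e^{-q_jy_j/2\beta_j}\,d\tau .
\]
This gives \eqref{limit}. If $q_j=0$, multiply \eqref{burgers} by $H_j-\bar y_j$ before integrating.

By Jensen's inequality the limit is positive unless all the $y_j$ are constant. In the positive case, the inner product of $U_\eta-V_\eta$ with the wake is bounded below. Since the wake is $O(\eps)$ in $L^\infty$, the $L^1$ bound follows.
\end{proof}

\section{Applications}\label{apps}

We use the Lax--Friedrichs flux with viscosity parameter $0<\omega\le1/2$,
\[
F(u_0,u_1)=\tfrac12\big(f(u_0)+f(u_1)\big)-\tfrac\omega2(u_1-u_0).
\]
If $|a_j^\pm|<\omega$, its three coefficients $c_{j,s}$ are positive. Then (H2) holds, with $\beta_j=(\omega-a_j^2)/2$.

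\medskip
1. (Gas dynamics.) For isentropic gas dynamics $d=2$, so (A) holds. For full gas dynamics, all modes are incoming on the supersonic side of a stationary shock. On the subsonic side the speeds are $v-c$, $v$ and $v+c$, where $v$ is the velocity and $c$ the sound speed. We have
\[
\frac{(v-c)^{-1}-v^{-1}}{v^{-1}-(v+c)^{-1}}=\frac{v+c}{v-c}.
\]
So the arithmetic condition in (B) holds exactly when the downstream Mach number is irrational. For both systems, (H3) and (D1)--(D2) remain to be checked for the shock at hand.

\medskip
2. (A class satisfying all the hypotheses.) Let $u=(v,z)$ and $f=(f_1(v),f_2(v,z))$, with $f$ smooth. Consider states with $f(u_+^0)=f(u_-^0)$ and $v_+<v_-$. Assume that, for $v\in[v_+,v_-]$ and all $z$,
\[
f_1''>0,\qquad|f_1'|<\omega,\qquad c\le\partial_zf_2\le\omega-c,
\]
and that $f_1'\ne\partial_zf_2$ at $u_-^0$. The amplitude is otherwise arbitrary. Then (H1) holds, and $\cO=\cO^+$ is spanned by $(0,1)$.

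The first component of $F[V]=f(u_-^0)$ reads $V_1(x+1)=\Theta(V_1(x))$. Here $\Theta$ is an increasing diffeomorphism of $[v_+,v_-]$, with $\Theta(v)<v$ in the interior and hyperbolic fixed points at the ends. Choose $V_1$ with $V_1'<0$ on a fundamental interval, matching smoothly at its ends, and extend it by iteration.

The second component reads $V_2(x)=\Xi(V_1(x),V_1(x+1),V_2(x+1))$. The map $\Xi$ is a uniform contraction in its last argument, so there is a unique bounded solution. Differentiating the two recurrences shows that all derivatives converge exponentially, at a common rate. This gives (H3).

The operator $T^V$ is triangular. Each diagonal block is a three-point operator with positive coefficients of sum $1$. If such a block had an $\ell^2$ eigenfunction with $|\lambda|\ge1$, the maximum of its modulus would propagate to all sites, which is impossible. This gives (D1).

For (D2), the first component of the linearized stationary equation is a first-order recurrence, solved by $V_1'$. After subtracting a multiple of $V'$, a bounded second component vanishes by contraction. Finally, $\sum_nV_1'(y+n)<0$. Thus Theorem \ref{main} holds unconditionally for these shocks, at all small speeds.

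\medskip
3. (Arbitrary wakes, with feedback.) In Example 2 take $f_2=az+k(v)$, with $k$ compactly supported in $(v_+,v_-)$, and $z_\pm=0$. The normalization of $V$ in \eqref{yj} depends only on $V_1$. Summing the second stationary equation over a lattice gives $Y=(0,y)$, with
\[
y(x)=-a^{-1}\sum_nk\big(V_1(x+n)\big).
\]
Every smooth periodic $y$ arises in this way. It suffices to choose $k(V_1(x))=-a\,y(x)\chi(x)$, where $\chi\in C_c^\infty$ and $\sum_n\chi(x+n)=1$.

Here $V_2(x)=0$ for large positive $x$. We may therefore add to $f$ the product of $z^2$ with any smooth vector function supported close to $u_+^0$. This changes neither $V$ nor $T^V$, so all the hypotheses persist. It allows us to prescribe both the Burgers coefficient of the outgoing mode and the coefficient through which that mode drives the incoming one. The theorem thus applies to wakes of arbitrary size, shape and nonlinearity that act back on the shock.

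\end{document}
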